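\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\tilde{w}}
\newcommand{\ext}{\mathbin{\overline{\rhd}}}
\newcommand{\tr}{\rightharpoonup}

\begin{document}

\begin{center}
{\Large\bf Globalization of twisted partial Hopf actions by a commutant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alves, Batista, Dokuchaev and Paques proved that a symmetric twisted partial action of a Hopf algebra $H$ on a unital algebra $A$ is globalizable exactly when its partial cocycle has a suitable convolution invertible extension. We give a short proof of their theorem, in which the global algebra appears as a commutant of operators on $A\ot H$.
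\end{abstract}

\section{Introduction}

A global action restricts to a partial action on an ideal, and the globalization problem asks which partial actions arise in this way. For groups it was studied by Abadie \cite{Ab} on $C^*$-algebras and by Dokuchaev and Exel \cite{DE} on unital rings. Partial Hopf actions, defined by Caenepeel and Janssen \cite{CJ}, were globalized by Alves and Batista \cite{AB}. This untwisted theory now covers non-unital algebras \cite{AF} and braided monoidal categories \cite{CP}.

In the presence of a twisting, Dokuchaev, Exel and Sim\'on \cite[Theorem 4.1]{DES} reduced the problem for groups to that of extending the partial cocycle to a cocycle-like map $\wt$ with invertible values. Alves, Batista, Dokuchaev and Paques introduced twisted partial Hopf actions in \cite{ABDP1}, and obtained the corresponding criterion in \cite[Theorem 3.3]{ABDP2}. Enveloping actions in this setting are also discussed in \cite{GW}.

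The only proof of that criterion known to us is the original one, and most of it goes into building a globalization from $\wt$. An action and a cocycle on $\Hom(H,A)$ are written down, and their axioms are verified by expansion. A subalgebra is then specified by generators and seen to be invariant. Four families of product formulas show that it contains $A$ as an ideal, and a further computation identifies the restricted cocycles.

Our purpose is to replace these verifications by one observation: \emph{the hypotheses are commutation relations}. On $A\ot H$ consider the operators
\[
L_h:\ a\ot l\mapsto (h_1\cdot a)\wt(h_2,l_1)\ot h_3l_2,
\qquad
\gamma(k):\ a\ot l\mapsto a\,\wt(l_1,k_1)\ot l_2k_2 .
\]
The identity imposed on $\wt$ says that $\gamma(k)$ commutes with $L_h$, and the composition law of the partial action says that the standard copy of $A$ in $\Hom(H,A)$ does too. So we let $B$ be the commutant of the $L_h$ in $\Hom(H,A)$, with $H$ acting through conjugation by $\gamma$. The axioms hold because the action is inner. Invariance of $B$ comes from its being a commutant. The ideal property and the restricted structure are read off by evaluating at $1_H$. As a by-product, $B$ is described by a single linear identity, (\ref{B}) below, instead of by generators.

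Several ingredients are borrowed. The embedding of $A$ in $\Hom(H,A)$ is that of \cite{AB}, and the action and cocycle which we end up with on $\Hom(H,A)$ are those of \cite{DES,ABDP2}. Inner twisted actions go back to \cite{BCM,DT}, and formulas (\ref{act})--(\ref{cocinv}) are the classical change of section in a crossed product \cite{Doi}. For groups, $A\ot H$ is one of the Morita bimodules of \cite{DE,DES}. The easy half of the theorem is proved essentially as in \cite{ABDP2}. What we add is the use of the commutant. No result of these papers is assumed.

Section 2 fixes the definitions and treats inner actions. Section 3 contains the theorem and its proof, followed by a remark on bialgebras and an example.

\section{Twisted partial actions and inner actions}

Throughout, $\kappa$ is a commutative unital ring, $H$ is a Hopf algebra over $\kappa$ with antipode $S$, and $A$ is a unital $\kappa$-algebra. We write $\Delta(h)=h_1\ot h_2$. Convolution is denoted by $*$, and an exponent $-1$ on a map defined on $H$ or $H\ot H$ with values in an algebra means the convolution inverse ($S^{-1}$ excepted). A map $u$ on $H\ot H$ is \emph{normalized} if $u(h,1_H)=u(1_H,h)=\epsilon(h)1$. Identities are understood to hold for all values of their variables.

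\begin{defi}[\cite{ABDP1,ABDP2}]
Let $\cdot:H\ot A\to A$ and $\omega,\omega':H\ot H\to A$ be linear maps, and put
\[
f_1(h,k)=(h\cdot 1_A)\epsilon(k),\qquad f_2(h,k)=hk\cdot 1_A,\qquad f=f_1*f_2 .
\]
These data make $A$ a symmetric twisted partial $H$-module algebra if:
\begin{itemize}
\item[\rm(P1)] $1_H\cdot a=a$, \ $h\cdot(ab)=(h_1\cdot a)(h_2\cdot b)$, \ and \ $h\cdot(k\cdot 1_A)=f(h,k)$;
\item[\rm(P2)] $(h_1\cdot(l_1\cdot a))\,\omega(h_2,l_2)=\omega(h_1,l_1)(h_2l_2\cdot a)$;
\item[\rm(P3)] $f_1$ and $f_2$ are central in $\Hom(H\ot H,A)$;
\item[\rm(P4)] $\omega=\omega*f_2$, \ $\omega(h,1_H)=\omega(1_H,h)=h\cdot 1_A$, \ and
\[
(h_1\cdot\omega(k_1,l_1))\,\omega(h_2,k_2l_2)=\omega(h_1,k_1)\,\omega(h_2k_2,l);
\]
\item[\rm(P5)] $\omega'$ lies in the ideal generated by $f$, and $\omega*\omega'=\omega'*\omega=f$.
\end{itemize}
\end{defi}

Testing the centrality of $f_1$ on the maps $h\ot k\mapsto\theta(h)\epsilon(k)$ shows that $h\mapsto h\cdot 1_A$ is central in $\Hom(H,A)$.

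\begin{defi}
Let $B$ be an algebra, possibly without unit, with multiplier algebra $M(B)$. A twisted action of $H$ on $B$ consists of a linear map $\rhd:H\ot B\to B$ and a normalized convolution invertible map $u:H\ot H\to M(B)$ such that
\begin{itemize}
\item[\rm(T1)] $1_H\rhd b=b$ \ and \ $h\rhd(bc)=(h_1\rhd b)(h_2\rhd c)$;
\item[\rm(T2)] $(h_1\rhd(k_1\rhd b))\,u(h_2,k_2)=u(h_1,k_1)(h_2k_2\rhd b)$;
\item[\rm(T3)] $(h_1\ext u(k_1,l_1))\,u(h_2,k_2l_2)=u(h_1,k_1)\,u(h_2k_2,l)$.
\end{itemize}
For a unital $B$ one has $M(B)=B$, the map $\ext$ is $\rhd$, and $h\rhd 1_B=\epsilon(h)1_B$ is required. In general $\ext$ is an extension of $\rhd$ to multipliers, of which we ask only that
\begin{equation}\label{prod}
h\rhd(bx)=(h_1\rhd b)(h_2\ext x)\qquad(b\in B,\ x\in M(B)).
\end{equation}
\end{defi}

This includes the non-unital setting of \cite{ABDP2}.\footnote{There $S$ is bijective and $\ext$ is given by $(h\ext x)b=h_1\rhd(x(S(h_2)\rhd b))$ and $b(h\ext x)=h_2\rhd((S^{-1}(h_1)\rhd b)x)$. Taking $k=l=1_H$ in (T3) gives $h\ext 1=\epsilon(h)1$. The first formula, applied to $S^{-1}(h)$ and $x=1$, then gives $S^{-1}(h_2)\rhd(h_1\rhd b)=\epsilon(h)b$. By the second, $(h_1\rhd b)(h_2\ext x)=h_3\rhd((S^{-1}(h_2)\rhd(h_1\rhd b))x)=h\rhd(bx)$, which is (\ref{prod}).}

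\begin{ex}[Inner actions \cite{BCM,DT}]\label{inner}
Let $E$ be a unital algebra and $\gamma:H\to E$ a convolution invertible map with $\gamma(1_H)=1$. Put
\[
h\rhd x=\gamma(h_1)\,x\,\gamma^{-1}(h_2),\qquad
u(h,k)=\gamma(h_1)\gamma(k_1)\gamma^{-1}(h_2k_2).
\]
This is a twisted action on $E$. Indeed, (T1), $h\rhd 1=\epsilon(h)1$ and the normalization are immediate, and
$u^{-1}(h,k)=\gamma(h_1k_1)\gamma^{-1}(k_2)\gamma^{-1}(h_2)$.
After adjacent factors $\gamma^{-1}$ and $\gamma$ are cancelled, both sides of (T2) become $\gamma(h_1)\gamma(k_1)\,b\,\gamma^{-1}(h_2k_2)$, and both sides of (T3) become $\gamma(h_1)\gamma(k_1)\gamma(l_1)\gamma^{-1}(h_2k_2l_2)$.

Call a subalgebra of $E$ \emph{stable} if it contains $1$ and the values of $u$ and $u^{-1}$, and is invariant under $\rhd$. Such a subalgebra inherits the twisted action. An intersection of stable subalgebras is stable, and every subalgebra containing $\gamma(H)$ and $\gamma^{-1}(H)$ is stable.
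\end{ex}

\section{Globalization}

From now on $(A,\cdot,\omega,\omega')$ is a symmetric twisted partial $H$-module algebra.

\begin{defi}[\cite{ABDP2}]\label{glob}
Let $(\rhd,u)$ be a twisted action of $H$ on $B$, let $\varphi$ be an algebra isomorphism of $A$ onto an ideal of $B$, and put $e=\varphi(1_A)$. The pair $(B,\varphi)$ is a globalization if $\varphi$ carries the structure of $A$ to the one induced from $B$, that is,
\begin{align*}
\varphi(h\cdot a)&=e(h\rhd\varphi(a)),\\
\varphi(\omega(h,k))&=\varphi(h_1\cdot 1_A)\,u(h_2,k_1)\,\varphi(h_3k_2\cdot 1_A),\\
\varphi(\omega'(h,k))&=\varphi(h_1k_1\cdot 1_A)\,u^{-1}(h_2,k_2)\,\varphi(h_3\cdot 1_A).
\end{align*}
It is called unital when $B$ has a unit.
\end{defi}

It is convenient to rewrite these three conditions inside $A$. For $x$ in $B$ or in $M(B)$, the element $ex=e(ex)$ lies in the ideal $\varphi(A)$, so we can define $\pi(x)\in A$ by
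\[
\varphi(\pi(x))=ex .
\]
The map $\pi$ is linear, sends $e$ and $1$ to $1_A$, and is multiplicative because $exy=(ex)(ey)$. The right-hand sides in Definition \ref{glob} are the images under $\varphi$ of $\pi(h\rhd\varphi(a))$, $f_1*\pi u*f_2$ and $f_2*\pi u^{-1}*f_1$. By (P3), the three conditions are therefore equivalent to
\begin{equation}\label{G}
h\cdot a=\pi(h\rhd\varphi(a)),\qquad \omega=f*\pi u,\qquad \omega'=f*\pi u^{-1}.
\end{equation}

\begin{thm}[Alves--Batista--Dokuchaev--Paques]\label{main}
Let $A$ be a symmetric twisted partial $H$-module algebra with cocycles $\omega,\omega'$.
\begin{enumerate}
\item[\rm(1)] If $A$ has a globalization, then there is a normalized convolution invertible linear map $\wt:H\ot H\to A$ with $\omega=f*\wt$, \ $\omega'=f*\wt^{-1}$ and
\begin{equation}\label{W}
(h_1\cdot\wt(l_1,k_1))\,\wt(h_2,l_2k_2)=(h_1\cdot 1_A)\,\wt(h_2,l_1)\,\wt(h_3l_2,k).
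\end{equation}
\item[\rm(2)] If such a map $\wt$ exists, then $A$ has a unital globalization.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $\wt=\pi u$. It is normalized, its inverse is $\pi u^{-1}$, and (\ref{G}) gives the formulas for $\omega$ and $\omega'$. For $x\in M(B)$, (\ref{G}) and (\ref{prod}) yield
\[
h\cdot\pi(x)=\pi(h\rhd(ex))=(h_1\cdot 1_A)\,\pi(h_2\ext x).
\]
Applying $\pi$ to (T3) and convolving on the left with $h\mapsto h\cdot 1_A$, we thus obtain (\ref{W}).

\medskip
(2) \emph{The action.} Let $E=\End_\kappa(A\ot H)$, with operators written on the right of their arguments and composed from left to right. The convolution algebra $F=\Hom(H,A)$ and the algebra $H$ act on $A\ot H$ by
\[
(a\ot l)\,\theta=a\,\theta(l_1)\ot l_2,\qquad (a\ot l)\,r(h)=a\ot lh .
\]
Since $\id\ot\epsilon$ sends $(1_A\ot l)\theta$ to $\theta(l)$, we may regard $F$ as a subalgebra of $E$. The map $r:H\to E$ has convolution inverse $r\circ S$, and
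\begin{equation}\label{transl}
r(h_1)\,\theta\,r(S(h_2))=h\tr\theta\in F,\qquad\text{where }(h\tr\theta)(l)=\theta(lh).
\end{equation}
Define $t:H\to F$ by $t(h)(l)=\wt(l,h)$. It is invertible, with $t^{-1}(h)(l)=\wt^{-1}(l,h)$. Hence $\gamma=t*r:H\to E$ is invertible and $\gamma(1_H)=1$. Explicitly,
\[
(a\ot l)\,\gamma(k)=a\,\wt(l_1,k_1)\ot l_2k_2 .
\]
Give $E$ the inner twisted action $(\rhd,u)$ of Example \ref{inner}. Substituting $\gamma=t*r$ and $\gamma^{-1}=(r\circ S)*t^{-1}$ and using (\ref{transl}), we get, for $\theta\in F$,
\begin{align}
h\rhd\theta&=t(h_1)\,(h_2\tr\theta)\,t^{-1}(h_3),\label{act}\\
u(h,k)&=t(h_1)\,(h_2\tr t(k_1))\,t^{-1}(h_3k_2),\label{coc}\\
u^{-1}(h,k)&=t(h_1k_1)\,(h_2\tr t^{-1}(k_2))\,t^{-1}(h_3).\label{cocinv}
\end{align}
In particular $F$ is stable.

\medskip
\emph{The commutant.} Let $R\subseteq E$ be the algebra of operators that commute with all the maps
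\[
L_h(a\ot l)=(h_1\cdot a)\,\wt(h_2,l_1)\ot h_3l_2\qquad(h\in H).
\]
For $m=a\ot l$ we have
\begin{align*}
L_h(m\gamma(k))&=(h_1\cdot a)\,(h_2\cdot\wt(l_1,k_1))\,\wt(h_3,l_2k_2)\ot h_4l_3k_3,\\
(L_hm)\gamma(k)&=(h_1\cdot a)\,\wt(h_2,l_1)\,\wt(h_3l_2,k_1)\ot h_4l_3k_2 .
\end{align*}
These agree by (\ref{W}), because $(h_1\cdot a)(h_2\cdot 1_A)=h\cdot a$. So in $\Hom(H,E)$ the element $k\mapsto\epsilon(k)L_h$ commutes with $\gamma$, and hence with $\gamma^{-1}$. Thus $R$ contains $\gamma(H)$ and $\gamma^{-1}(H)$, and is stable. It follows that
\[
B=F\cap R
\]
is a unital algebra with a twisted action $(\rhd,u)$.

\medskip
\emph{The ideal.} For $\theta\in F$ we have in the same way
\begin{align*}
L_h(m\theta)&=(h_1\cdot a)\,(h_2\cdot\theta(l_1))\,\wt(h_3,l_2)\ot h_4l_3,\\
(L_hm)\theta&=(h_1\cdot a)\,\wt(h_2,l_1)\,\theta(h_3l_2)\ot h_4l_3 .
\end{align*}
Hence $\theta\in B$ if and only if
\begin{equation}\label{B}
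(h_1\cdot\theta(l_1))\,\wt(h_2,l_2)=(h_1\cdot 1_A)\,\wt(h_2,l_1)\,\theta(h_3l_2);
\end{equation}
for the ``only if'', take $a=1_A$ and apply $\id\ot\epsilon$.

Define $\varphi:A\to F$ by $\varphi(b)(l)=l\cdot b$. By (P1) it is multiplicative and injective, and $e=\varphi(1_A)$ is central in $F$ by (P3). In (P2), with $b$ in place of $a$, write $\omega=f*\wt$ on the left and $\omega=f_1*\wt*f_2$ on the right. By (P1), the factor $f$ is absorbed by $h\cdot(l\cdot b)$ and the factor $f_2$ by $hl\cdot b$. What remains is (\ref{B}) for $\theta=\varphi(b)$. So $\varphi(A)\subseteq B$.

On the other hand, (\ref{B}) with $l=1_H$ reads $h\cdot\theta(1_H)=(h_1\cdot 1_A)\theta(h_2)$, that is,
\[
e\theta=\varphi(\theta(1_H))\qquad(\theta\in B).
\]
Therefore $\varphi(A)=eB$ is an ideal of $B$, and $\pi$ is evaluation at $1_H$.

Finally, evaluation at $1_H$ is an algebra map $F\to A$. It sends $t(h)$, and hence also $t^{-1}(h)$, to $\epsilon(h)1_A$, and it sends $h\tr\theta$ to $\theta(h)$. So (\ref{act})--(\ref{cocinv}) give
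\[
\pi(h\rhd\varphi(a))=h\cdot a,\qquad \pi u=\wt,\qquad \pi u^{-1}=\wt^{-1}.
\]
Thus (\ref{G}) holds, and $(B,\varphi)$ is a unital globalization.
\end{proof}

The algebra built in \cite{ABDP2} is the subalgebra of our $B$ generated by $H\rhd\varphi(A)$ and the values of $u^{\pm1}$. The theorem is stated there for Hopf algebras, but that construction makes no use of the antipode. The next remark, which is not needed for Theorem \ref{main}, shows that ours can do without it as well.

\begin{remark}
Let $H$ be only a bialgebra, and take (\ref{act})--(\ref{cocinv}) as definitions on $F$. Then (T1) and $h\rhd 1=\epsilon(h)1$ hold, and $u,u^{-1}$ are normalized and mutually inverse. From $r(h)\theta=(h_1\tr\theta)r(h_2)$ we get
\begin{equation}\label{rel}
\gamma(h)\theta=(h_1\rhd\theta)\gamma(h_2),\qquad \gamma(h)\gamma(k)=u(h_1,k_1)\gamma(h_2k_2).
\end{equation}
Although $\gamma$ need not be invertible, it can be cancelled. Let $\mu:H^{\ot n}\to H$ be the multiplication and let $Y:H^{\ot n}\to F$ be linear.

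If $Y*\gamma\mu=0$, then acting on $1_A\ot l$ and applying $\id\ot\epsilon$ gives $Y*t\mu=0$, so $Y=0$. Hence (T2) and (T3) follow on expanding $\gamma(h)\gamma(k)\theta$ and $\gamma(h)\gamma(k)\gamma(l)$ in two ways by (\ref{rel}).

If $Y*\gamma\mu$ has values in $R$, then so does $Y$. Indeed, let $D(h,l,c)$ be the difference of the two sides of (\ref{B}) for $\theta=Y(c)$. As $\gamma(H)\subseteq R$, comparing the two orders of applying $L_h$ and $(Y*\gamma\mu)(c)$ to $1_A\ot l$, and then applying $\id\ot\epsilon$, gives $D(h_1,l_1,c_1)\,\wt(h_2l_2,\mu(c_2))=0$. So $D=0$. By (\ref{rel}), then, $H\rhd B\subseteq B$ and $u$ has values in $B$. So does $u^{-1}$, since whatever commutes with $u$ commutes with its inverse. The rest of the proof is unchanged.
\end{remark}

\begin{ex}
Let $A=\kappa$ be a field, $H=\kappa G$ a group algebra, $K$ a subgroup of $G$, and $v:K\times K\to\kappa^*$ a normalized $2$-cocycle. As in \cite{ABDP2}, let $g\cdot 1$ be $1$ on $K$ and $0$ elsewhere, and let $\omega,\omega'$ be the extensions by zero of $v$ and $1/v$. Using a transversal, choose $\lambda:G\to K$ with $\lambda(1)=1$ and $\lambda(xg)=x\lambda(g)$ for $x\in K$, and put
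\[
\wt(g,h)=v\big(\lambda(g),\lambda(g)^{-1}\lambda(gh)\big).
\]
This map is normalized and extends $v$. For $h\notin K$ both sides of (\ref{W}) vanish, and for $h\in K$ it is the cocycle identity of $v$ at $(h,\lambda(l),\lambda(l)^{-1}\lambda(lk))$. So the action is globalizable, as is also known from \cite{DES}. Identity (\ref{B}) becomes $\theta(hl)=\theta(l)$ for $h\in K$. Thus $B$ is the algebra of all functions on $K\backslash G$, and $\varphi(A)$ is the ideal of those supported on the coset $K$.
\end{ex}

\end{document}
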